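\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\art}{\operatorname{art}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\tiles}{\operatorname{tiles}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\DTS}{\operatorname{DTS}}
\newcommand{\DTR}{\operatorname{DTR}}
\newcommand{\D}{\mathcal{D}(\lambda,*)}
\newcommand{\LP}{\mathscr{L}(P_\lambda)}
\newcommand{\spent}[1]{\underline{\mathbf{#1}}}

\title{Dyck tilings, tokens, descents, and inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, M\'esz\'aros, Panova, and Wilson found two bijections from the linear
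extensions of a tree poset to the cover-inclusive Dyck tilings above a Dyck
path. One carries inversions to (area + tiles)/2, and the other carries
descents to discrepancy. We give a short proof of their theorem. Both
bijections come from one procedure, which reads the path from left to right
and places numbered tokens on the letters of a word. They differ only in
whether the tokens are kept sorted, and a single count shows that both are
bijective.
\end{abstract}

\section{Introduction}

Cover-inclusive Dyck tilings were discovered by Shigechi and Zinn-Justin
\cite{SZJ} in work on Kazhdan--Lusztig polynomials, and by Kenyon and Wilson
\cite{KW} in work on the double-dimer model. Kenyon and Wilson conjectured a
hook-length formula for the tilings with a given lower path, and Kim
\cite{Kim} proved it by a computation. Kim, M\'esz\'aros, Panova, and Wilson
\cite{KMPW} then explained the formula by a bijection with linear extensions,
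and gave a second bijection which accounts for descents.

We prove both of their results by one argument. The proof is contained in
\S\ref{sec:bij} and uses no earlier result about Dyck tilings. In
\S\ref{sec:growth}, on which the proof does not depend, we check that our maps
coincide with theirs.

\subsection{Background}

Write $[m]=\{1,\dots,m\}$. A \textbf{Dyck path} of order $n$ goes from $(0,0)$
to $(2n,0)$ by up steps $\mathrm U=(1,1)$ and down steps $\mathrm D=(1,-1)$,
and stays weakly above the horizontal axis. For $x\in[2n]$, its
\textbf{step} $x$ joins column $x-1$ to column $x$.

Fix a Dyck path $\lambda$ of order $n$. Matching its up and down steps like
parentheses gives $n$ pairs $\ell_i<r_i$, called \textbf{chords}, which we
number so that $\ell_1<\dots<\ell_n$. The \textbf{length} of chord $i$ is
$d_i=(r_i-\ell_i+1)/2$. Its \textbf{parent} $p(i)$ is the innermost chord
enclosing it, with $p(i)=0$ if there is none; thus $p(i)<i$. Nesting makes the
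chords into a poset $P_\lambda$. The set $\LP$ of \textbf{linear extensions}
consists of the permutations $\sigma=\sigma_1\cdots\sigma_n$ of $[n]$ in which
each letter $i$ with $p(i)\ne0$ comes after $p(i)$. As usual,
\[
\inv(\sigma)=\#\{a<b:\sigma_a>\sigma_b\},\qquad
\des(\sigma)=\#\{a<n:\sigma_a>\sigma_{a+1}\}.
\]

Let $\mu$ be a Dyck path of order $n$ weakly above $\lambda$. The region
between the two paths is made of \textbf{boxes}, which are tilted squares, each
centered in some column. A \textbf{Dyck tile} is a set of boxes whose centers
are the vertices of a translated Dyck path, possibly of order $0$. A partition
of the boxes into Dyck tiles is \textbf{cover-inclusive} if, whenever a tile
$A$ has a box above a box of a tile $B$ in the same column, $B$ has a box in
every column in which $A$ has one. Let $\D$ be the set of these tilings, as
$\mu$ varies. If $T\in\D$ has $\area(T)$ boxes and $\tiles(T)$ tiles, put
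\[
\art(T)=(\area(T)+\tiles(T))/2 .
\]
The \textbf{discrepancy} $\dis(T)$ is the number of steps at which $\lambda$
goes down and $\mu$ goes up.

\subsection{Dyck tilings and linear extensions}

The main theorem of \cite{KMPW} is the following.

\begin{theorem}[{\cite[Theorems 2.3--2.5]{KMPW}}]\label{thm:main}
For every Dyck path $\lambda$ there are explicit bijections $S,R:\LP\to\D$
such that
\[
\art(S(\sigma))=\inv(\sigma)\qquad\text{and}\qquad
\dis(R(\sigma))=\des(\sigma).
\]
\end{theorem}

It has two enumerative consequences, the first of which is the formula of
Kenyon and Wilson. Here $[m]_q=1+q+\dots+q^{m-1}$ and
$[m]_q!=[1]_q\cdots[m]_q$.

\begin{corollary}[{\cite{Kim}, \cite[Theorems 1.1 and 1.2]{KMPW}}]\label{cor}
For every Dyck path $\lambda$ of order $n$,
\[
\sum_{T\in\D}q^{\art(T)}=\frac{[n]_q!}{[d_1]_q\cdots[d_n]_q}
\qquad\text{and}\qquad
\sum_{T\in\D}z^{\dis(T)}=\sum_{\sigma\in\LP}z^{\des(\sigma)}.
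\]
\end{corollary}

The proof in \cite{KMPW} grows a tiling by repeatedly cutting it open and
adding boxes. It needs two growth operations, a ``special column'' that
locates the most recent cut, two shrinking operations, and a check that these
are inverse in both directions. Shigechi \cite{Shi17,Shi24} gave other
treatments of the art statistic, which draw trajectories through the tiles and
convert their weights into labeled trees. He also studied the second bijection
through tableaux \cite{Shi19}, extending the work of Aval, Boussicault, and
Dasse-Hartaut \cite{ABDH} on the path $(\mathrm{UD})^n$.

In our proof $\lambda$ stays fixed, and no tiling is ever cut or modified. We
insert the letters of $\sigma$ in the order $1,2,\dots,n$, and each insertion
records one number of the tiling. The inverse map reads these numbers back as
instructions.

Two of the ingredients are known. The first is the description of a tiling by
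a weakly increasing labeling of the chords. These labelings are due to Lascoux
and Sch\"utzenberger \cite{LS}, and their connection with tilings to Shigechi
and Zinn-Justin \cite[\S4]{SZJ}; see also \cite[Proposition~4.1]{KMPW}. We
prove what we need as Lemma~\ref{lem:code}. The second is the idea of Fran\c con
and Viennot \cite{FV} of recording an insertion by its rank among the places
that will eventually be used. For $\lambda=(\mathrm{UD})^n$ our map $R$ is a
form of their bijection, and the relation of that case to their Laguerre
histories and to rook placements is described in \cite{JV}. Our contribution
is the token procedure. It adapts their idea to every $\lambda$, and it allows
enough freedom in moving the tokens to give both statistics.

\section{The two bijections}\label{sec:bij}

\subsection{Tilings as chord labelings}

For an $n$-element set $M\subseteq[2n]$ and $0\le x\le 2n$, put
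\[
t(x)=|M\cap[x]|-\#\{i:\ell_i\le x\}.
\]
Note that $t$ weakly decreases along the up steps of $\lambda$ and weakly
increases along its down steps. A \textbf{code} is such a set $M$ together
with integers $g_1,\dots,g_n$ satisfying
\begin{equation}\label{eq:code}
g_{p(i)}\le g_i\le t(\ell_i)\quad\text{for all }i\in[n],
\qquad\text{where }g_0=0.
\end{equation}
A tile \textbf{crosses} step $x$ if it has boxes in both columns $x-1$ and $x$.

\begin{lemma}\label{lem:code}
Given $T\in\D$, let $M$ be the set of up steps of its upper path, and let
$g_i$ be the number of tiles crossing step $\ell_i$. Then $T\mapsto(M,g)$ is a
bijection from $\D$ to the set of codes, and
\begin{equation}\label{eq:stats}
\dis(T)=\#\{j:r_j\in M\},\qquad
\art(T)=\sum_i\ell_i-\sum_{m\in M}m-\sum_i g_i .
\end{equation}
\end{lemma}

\begin{proof}
The set $M$ describes a Dyck path weakly above $\lambda$ exactly when
$t\ge0$. Column $x$ then has $t(x)$ boxes, which we assign \emph{levels}
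$1,\dots,t(x)$ from the bottom.

Suppose that a tile crosses step $x$, from level $k$ to level $k'$. By
cover-inclusion, the $k-1$ tiles below it in column $x-1$ also cross this
step. They remain below it, because disjoint tiles cannot change order. So
$k'\ge k$, and by symmetry $k'=k$. Hence every tile stays on one level, and
the tiles crossing step $x$ are those on levels $1,\dots,\gamma(x)$, where
\begin{equation}\label{eq:gamma}
0\le\gamma(x)\le\min\{t(x-1),t(x)\}.
\end{equation}
Conversely, given any $\gamma$ satisfying \eqref{eq:gamma}, join the boxes of
level $k$ across step $x$ whenever $k\le\gamma(x)$. This partitions the boxes
into pieces that satisfy cover-inclusion.

Apart from single boxes, the pieces on level $k$ have the shapes of the
maximal stretches of $\lambda$ on which $\gamma\ge k$. These are all Dyck paths
exactly when $\{x:\gamma(x)\ge k\}$ is a union of intervals $[\ell_i,r_i]$.
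That holds for every $k\geq1$ exactly when $\gamma(\ell_i)=\gamma(r_i)=g_i$
and $g_{p(i)}\le g_i$ for all $i$.

For such $\gamma$, the bounds \eqref{eq:gamma} are equivalent to the bounds
$g_i\le t(\ell_i)$. Indeed, assume the latter, and let $\ell_j$ be the last up
step with $\ell_j\le x$. Chord $j$ equals or is nested in the chord containing
step $x$, so $\gamma(x)\le g_j\le t(\ell_j)\le\min\{t(x-1),t(x)\}$. This also
gives $t\ge0$, so we have a bijection.

The formula for $\dis$ restates its definition. The formula for $\art$ follows
from $\area(T)=\sum_x t(x)=\sum_i\ell_i-\sum_{m\in M}m$ and
$\tiles(T)=\area(T)-\sum_x\gamma(x)=\area(T)-2\sum_i g_i$.
\end{proof}

\subsection{Bijections with linear extensions}

We build a word, some of whose letters hold numbered \textbf{tokens}. Start
with the two-letter word $0\,\infty$ and no tokens. For $x=1,\dots,2n$ in
turn, do the following.
\begin{itemize}
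\item If $x=r_i$, give token $x$ to the letter $i$.
\item If $x=\ell_i$, give token $x$ to $\infty$. \textbf{Choose} a letter $j$
to the right of $p(i)$, possibly $j=\infty$, and insert $i$ immediately before
$j$. Remove the token of $j$ from play, and call it \textbf{spent}. If
$j\ne\infty$, move token $x$ from $\infty$ to $j$.
\end{itemize}
This is the \textbf{plain} procedure. In the \textbf{sorted} procedure we also
permute the tokens among their holders after every step, so that they increase
from left to right. Table~\ref{tab} shows an example.

\begin{table}[t]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
i&\text{plain}&\text{sorted}\\\hline
1&0\ \infty^{\spent1}&0\ \infty^{\spent1}\\
2&0\ 1^{\spent2}\ \infty^{3}&0\ 1^{\spent2}\ \infty^{3}\\
3&0\ 2\ 1^{\spent3}\ \infty^{4}&0\ 2\ 1^{\spent3}\ \infty^{4}\\
4&0\ 2\ 3^{5}\ 1^{\spent4}\ \infty^{6}&0\ 2\ 3^{4}\ 1^{\spent5}\ \infty^{6}\\
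5&0\ 2^{\spent8}\ 3^{5}\ 4^{7}\ 1^{6}\ \infty^{9}
 &0\ 2^{\spent4}\ 3^{6}\ 4^{7}\ 1^{8}\ \infty^{9}\\\hline
M&\{1,2,3,4,8\}&\{1,2,3,4,5\}\\
g&(0,0,0,0,0)&(0,0,0,1,0)
\end{array}
\]
\caption{The two procedures for $\lambda=\mathrm{UDUUDUDDUD}$ and
$\sigma=52341$. The chords are $(1,2)$, $(3,8)$, $(4,5)$, $(6,7)$, $(9,10)$.
Row $i$ shows the word just before $i$ is inserted. Tokens are superscripts,
and the one about to be spent is underlined. By \eqref{eq:stats}, the left
code has $\dis=2=\des(\sigma)$ and the right code has
$\art=23-15-1=7=\inv(\sigma)$.}
\label{tab}
\end{table}

Call the letter $i$ \textbf{open} from its insertion until step $r_i$, and
\textbf{closed} afterwards. Both procedures have the following properties.
\begin{enumerate}
\item[(a)] \emph{Between steps, the closed letters hold one token each, and the
other letters hold none.} This is preserved by every step. When $i$ is about to
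be inserted, the open letters are the chords enclosing $i$, and none of them
is to the right of $p(i)$. So every letter that may be chosen does hold a
token.
\item[(b)] \emph{From the moment $i$ is inserted, and while it is open, the
tokens to its left do not change.} The steps between $\ell_i$ and $r_i$ belong
to chords nested in $i$, whose letters go to the right of $i$. So tokens
arrive, move, and are spent only to the right of $i$. In the sorted procedure
the tokens to the left of $i$ are already increasing, and are smaller than all
other present and future tokens, so sorting leaves them in place.
\end{enumerate}

The final word is $0\,\sigma\,\infty$ with $\sigma\in\LP$, and each
$\sigma\in\LP$ arises from exactly one sequence of choices. Given $\sigma$,
define
\begin{align*}
M&=\text{the set of the $n$ spent tokens},\\
g_i&=\text{the number of tokens of $M$ to the left of $i$ at the moment $i$ is
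inserted}.
\end{align*}

\begin{lemma}\label{lem:bij}
For either procedure, $\sigma\mapsto(M,g)$ is a bijection from $\LP$ to the
set of codes.
\end{lemma}

\begin{proof}
Fix an $n$-element set $M\subseteq[2n]$ and color its tokens red. A sequence
of choices yields this $M$ exactly when every choice spends a red token.
Suppose that the first $i-1$ choices have done so. At the next choice, the
number of red tokens in play is
\[
|M\cap[\ell_i]|-(i-1)=t(\ell_i)+1 .
\]
By (b), exactly $g_{p(i)}$ of them lie to the left of $p(i)$. The others lie to
its right, so their holders may be chosen. Choosing the holder of the $(k+1)$st
red token from the left gives $g_i=k$. Hence the ways to continue correspond
bijectively to the values of $g_i$ allowed by \eqref{eq:code}.
\end{proof}

Let $R(\sigma)$ and $S(\sigma)$ be the tilings whose codes are produced by the
plain and the sorted procedure, respectively. To invert either map, run the
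procedure and spend the $(g_i+1)$st red token at step $\ell_i$.

\subsection{Comparison of statistics}

\begin{lemma}\label{lem:des}
For each $\sigma\in\LP$, we have $\dis(R(\sigma))=\des(\sigma)$.
\end{lemma}

\begin{proof}
Let $j\in[n]$. In the plain procedure, token $r_j$ stays with $j$ until $j$ is
first chosen. So $r_j\in M$ exactly when $j$ is chosen at some time. When $j$
is inserted, its left neighbor is smaller than $j$. This neighbor changes only
when $j$ is chosen, and is then replaced by a letter larger than $j$. Thus
$r_j\in M$ exactly when $j$ immediately follows a larger letter in $\sigma$.
Now apply \eqref{eq:stats}.
\end{proof}

\begin{lemma}\label{lem:inv}
For each $\sigma\in\LP$, we have $\art(S(\sigma))=\inv(\sigma)$.
\end{lemma}

\begin{proof}
Let $f_i$ be the token spent at step $\ell_i$, and let $a_i$ be the number of
letters smaller than $i$ that follow $i$ in $\sigma$. Just after $i$ is
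inserted, the letters to its right are these $a_i$ letters and $\infty$, so
there were $a_i$ tokens in play to the right of $f_i$. The tokens are sorted,
so these are the members of $\{f_i+1,\dots,\ell_i\}$ not spent earlier, and
the tokens to the left of $i$ are those in play that are smaller than $f_i$.
Therefore
\[
\ell_i-f_i=a_i+\#\{k<i:f_k>f_i\},\qquad g_i=\#\{k>i:f_k<f_i\}.
\]
Summed over $i$, each of the two cardinalities counts the inversions of
$f_1\cdots f_n$. By \eqref{eq:stats},
$\art(S(\sigma))=\sum_i(\ell_i-f_i-g_i)=\sum_i a_i=\inv(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas \ref{lem:code} and \ref{lem:bij} show that $R$ and $S$ are bijections,
and Lemmas \ref{lem:des} and \ref{lem:inv} give the statistics.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{thm:main}, it remains only to recall the formula
$\sum_{\sigma\in\LP}q^{\inv(\sigma)}=[n]_q!/\prod_i[d_i]_q$ of Bj\"orner and
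Wachs \cite{BW}, which follows by induction on $n$. If
$\lambda=\mathrm U\lambda'\mathrm D$ for a Dyck path $\lambda'$, then both
sides are the same as for $\lambda'$. If $\lambda=\lambda'\lambda''$ with
orders $a$ and $n-a$, then the linear extensions are the shuffles of those for
$\lambda'$ and $\lambda''$. Each side is then the product of its values for
$\lambda'$ and $\lambda''$ with $[n]_q!/([a]_q!\,[n-a]_q!)$.
\end{proof}

\section{Strip and ribbon growth}\label{sec:growth}

The bijections of \cite{KMPW} are called $\DTS$ and $\DTR$, and are defined
recursively from the empty tiling. Let $c$ be the last letter of $\sigma$, and
let $k$ be the letter before it ($k=0$ if $n=1$). No chord is nested in $c$,
so $(\ell_c,r_c)=(s+1,s+2)$ for some $s$. Delete these two steps from
$\lambda$ and the letter $c$ from $\sigma$, keeping the names of the other
chords, and call the resulting linear extension $\sigma^-$.

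To pass from the tiling of $\sigma^-$ to that of $\sigma$, first insert
$\mathrm{UD}$ at column $s$ into both boundary paths and into each tile with a
box in that column. Then add one-box tiles on top. For $\DTS$, one is added on
each up step of the upper path to the right of the new peak. For $\DTR$, one
is added in each column $x$ with $r_c\le x<\ell_k$. (In \cite[\S2.1]{KMPW} this
ribbon stops at the special column, which is shown there to be the peak made
by the preceding growth step.)

In terms of codes, both recursions keep the old labels $g_i$ and set
$g_c=t(\ell_c)$. Both keep the elements $m\le s$ of $M$ and adjoin $s+1$. An
old element $m>s$ becomes $m+1$ for $\DTS$ and $m+2$ for $\DTR$. Finally, if
$k>c$, then $\DTR$ replaces $\ell_k$ by $r_c$.

\begin{proposition}
We have $S=\DTS(\lambda,\cdot)$ and $R=\DTR(\lambda,\cdot)$.
\end{proposition}

\begin{proof}
We check that $S$ and $R$ obey these recursions. The runs of either procedure
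for $\sigma$ and $\sigma^-$ agree through step $s$. The run for $\sigma$ then
spends the rightmost token $s+1$, so $g_c=t(\ell_c)$. From there on the two
runs choose the same letters, except that the run for $\sigma$ chooses $c$
whenever the other chooses $\infty$.

Consider the sorted procedure at the choice for some $i>c$. By induction on
$i$, the list of tokens in play is the list for $\sigma^-$, with each $m>s$
renamed $m+1$, followed by $\ell_i$. The spent token has the same rank from
the left in both lists. So $M$ changes as for $\DTS$, and the old labels are
kept.

In the plain procedure, the letters other than $c$ and $\infty$ hold the same
tokens in both runs, once each $m>s$ is renamed $m+2$. The letter $c$ is
chosen at some time exactly when $k>c$. In that case, let $i_1<\dots<i_e=k$ be
the letters inserted immediately before $c$. Their insertions spend
$r_c,\ell_{i_1},\dots,\ell_{i_{e-1}}$ instead of
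$\ell_{i_1},\dots,\ell_{i_e}$, so $M$ changes as for $\DTR$. These tokens are
held only by $c$ or $\infty$, and so are never to the left of a chosen letter.
Hence the old labels are kept.
\end{proof}

\begin{thebibliography}{KMPW14}

\bibitem[ABDH13]{ABDH}
Jean-Christophe Aval, Adrien Boussicault, and Sandrine Dasse-Hartaut.
Dyck tableaux.
\emph{Theoret.\ Comput.\ Sci.}, 502:195--209, 2013. arXiv:1109.0370.

\bibitem[BW89]{BW}
Anders Bj\"orner and Michelle L. Wachs.
$q$-Hook length formulas for forests.
\emph{J. Combin.\ Theory Ser.~A}, 52(2):165--187, 1989.

\bibitem[FV79]{FV}
Jean Fran\c con and G\'erard Viennot.
Permutations selon leurs pics, creux, doubles mont\'ees et double descentes,
nombres d'Euler et nombres de Genocchi.
\emph{Discrete Math.}, 28(1):21--35, 1979.

\bibitem[JV17]{JV}
Matthieu Josuat-Verg\`es.
Stammering tableaux.
\emph{Discrete Math.\ Theor.\ Comput.\ Sci.}, 19(3):\#3, 2017.
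arXiv:1601.02212.

\bibitem[Kim12]{Kim}
Jang Soo Kim.
Proofs of two conjectures of Kenyon and Wilson on Dyck tilings.
\emph{J. Combin.\ Theory Ser.~A}, 119(8):1692--1710, 2012. arXiv:1108.5558.

\bibitem[KMPW14]{KMPW}
Jang Soo Kim, Karola M\'esz\'aros, Greta Panova, and David B. Wilson.
Dyck tilings, increasing trees, descents, and inversions.
\emph{J. Combin.\ Theory Ser.~A}, 122:9--27, 2014. arXiv:1205.6578.

\bibitem[KW11]{KW}
Richard W. Kenyon and David B. Wilson.
Double-dimer pairings and skew Young diagrams.
\emph{Electron.\ J. Combin.}, 18(1):Paper 130, 2011. arXiv:1007.2006.

\bibitem[LS81]{LS}
Alain Lascoux and Marcel-Paul Sch\"utzenberger.
Polyn\^omes de Kazhdan \& Lusztig pour les grassmanniennes.
\emph{Ast\'erisque}, 87--88:249--266, 1981.

\bibitem[Shi17]{Shi17}
Keiichi Shigechi.
Ballot tilings and increasing trees. 2017. arXiv:1705.06434.

\bibitem[Shi19]{Shi19}
Keiichi Shigechi.
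Bijections on Dyck tilings: DTS/DTR bijections, Dyck tableaux and tree-like
tableaux. 2019. arXiv:1910.08913.

\bibitem[Shi24]{Shi24}
Keiichi Shigechi.
Enumeration of labeled trees and Dyck tilings. 2024. arXiv:2408.05483.

\bibitem[SZJ12]{SZJ}
Keiichi Shigechi and Paul Zinn-Justin.
Path representation of maximal parabolic Kazhdan--Lusztig polynomials.
\emph{J. Pure Appl.\ Algebra}, 216(11):2533--2548, 2012. arXiv:1001.1080.

\end{thebibliography}

\end{document}
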